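\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf A termwise proof of Guo's Dwork-type $q$-supercongruences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.} In 2019, Guo obtained $q$-analogues, modulo $p^{3r}$, of
Swisher's conjectural supercongruences (C.3) and (J.3) by creative microscoping. We give a short,
self-contained proof of his two theorems. Lagrange interpolation rewrites each truncated series as
a sum of products for which the congruence holds term by term. No infinite series, parametric
congruence or previously known congruence is needed. As a by-product, the same expansion proves
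(C.3) and (J.3) with the conjectured modulus $p^{4r}$.

\section{Introduction}
Truncations of Ramanujan's series for $1/\pi$ \cite{Ramanujan}, and of related hypergeometric
series, satisfy unexpectedly strong congruences. Two entries in Van Hamme's list \cite{Hamme} of
1997, labelled (C.2) and (J.2), read
\begin{align}
\sum_{k=0}^{(p-1)/2} (4k+1)\frac{(\frac12)_k^4}{k!^4}&\equiv p\pmod{p^3},\label{eq:c2}\\
\sum_{k=0}^{(p-1)/2} (6k+1)\frac{(\frac12)_k^3}{k!^3 4^k}&\equiv (-1)^{(p-1)/2}p\pmod{p^4}.\label{eq:j2}
\end{align}
Here $p>3$ is a prime and $(x)_k=x(x+1)\cdots(x+k-1)$. Long \cite{Long} showed that both hold
modulo $p^4$. In 2015, Swisher \cite{Swisher} conjectured the Dwork-type extensions (C.3) and
(J.3) to all $r\geqslant1$:
\begin{align}
\sum_{k=0}^{(p^r-1)/2} (4k+1)\frac{(\frac12)_k^4}{k!^4}
&\equiv p \sum_{k=0}^{(p^{r-1}-1)/2} (4k+1)\frac{(\frac12)_k^4}{k!^4} \pmod{p^{4r}},\label{eq:c3}\\
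\sum_{k=0}^{(p^r-1)/2} (6k+1)\frac{(\frac12)_k^3}{k!^3 4^k}
&\equiv (-1)^{(p-1)/2}p \sum_{k=0}^{(p^{r-1}-1)/2} (6k+1)\frac{(\frac12)_k^3}{k!^3 4^k}
\pmod{p^{4r}}.\label{eq:j3}
\end{align}

Progress on these conjectures has come from $q$-analogues. We write
$(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$ and $[n]=[n]_q=(1-q^n)/(1-q)$, and $\Phi_n(q)$ is the $n$-th
cyclotomic polynomial. Two rational functions are congruent modulo a polynomial if that polynomial
divides the numerator of their difference in lowest terms. For $q$-analogues of \eqref{eq:c2} and
\eqref{eq:j2}, see Guo and Wang \cite{GW}, Guo \cite{Guo-J}, and Guo and Zudilin \cite{GuoZu}.
Building on these, Guo \cite{Guo} proved the following two theorems, which give \eqref{eq:c3} and
\eqref{eq:j3} modulo $p^{3r}$ when $n=p$ and $q\to1$.

\begin{thm}[Guo]\label{thm:1}
For odd $n>1$, $r\geqslant1$ and $d\in\{1,2\}$, we have, modulo $[n^r]\prod_{j=1}^r\Phi_{n^j}(q)^2$,
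\begin{equation}\label{eq:qc3}
\sum_{k=0}^{(n^r-1)/d}[4k+1]\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}
\equiv q^{(1-n)/2}[n]\sum_{k=0}^{(n^{r-1}-1)/d}[4k+1]_{q^n}\frac{(q^n;q^{2n})_k^4}{(q^{2n};q^{2n})_k^4}.
\end{equation}
\end{thm}

\begin{thm}[Guo]\label{thm:2}
For odd $n>1$, $r\geqslant1$ and $d\in\{1,2\}$, we have, modulo $[n^r]\prod_{j=1}^r\Phi_{n^j}(q)^2$,
\begin{align}
&\sum_{k=0}^{(n^r-1)/d}q^{k^2}[6k+1]\frac{(q;q^2)_k^2(q^2;q^4)_k}{(q^4;q^4)_k^3}\notag\\
&\qquad\equiv(-q)^{(1-n)/2}[n]\sum_{k=0}^{(n^{r-1}-1)/d}q^{nk^2}[6k+1]_{q^n}
\frac{(q^n;q^{2n})_k^2(q^{2n};q^{4n})_k}{(q^{4n};q^{4n})_k^3}.\label{eq:qj3}
\end{align}
\end{thm}

The proof in \cite{Guo} inserts a parameter into the sums and imports two facts about the result.
The first is its value at special points, given by Jackson's ${}_6\phi_5$ summation and by a
quadratic summation of Rahman \cite{Rahman}. The second is its divisibility by $[n]$, which is
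derived in \cite{GuoZu} from the behaviour of the nonterminating series near roots of unity. These
lead to a parametric congruence of Dwork type. The parameter is then removed by a limit in which
cyclotomic factors of the modulus and of the denominators are balanced, and the factor $[n^r]$ is
recovered separately from the case $r=1$. The same scheme is followed for other series by Guo and
Zudilin \cite{GuoZu2} and by Wei and Wang \cite{WW}. Another approach of Guo \cite{Guo-Lucas},
through the $q$-Lucas theorem, reaches only the first power of $\Phi_{n^j}(q)$ for $j<r$.

Our purpose is to give a simpler proof of Theorems \ref{thm:1} and \ref{thm:2}. Of the ingredients
above we keep only the special values, which we verify by telescoping. They determine the truncated
sum exactly, by Lagrange interpolation, as a sum of products $T_a$ indexed by odd integers $a$.
For each divisor $m>1$ of $n^r$, the terms with $m\nmid a$ vanish modulo $\Phi_m(q)^3$, and the
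others reduce one by one to the terms of a shorter sum. This accounts for the whole modulus, for
both series and for both truncations.

At $q=1$ the expansion gives more. We have not found the following result in the literature; its
last assertion was conjectured in \cite{GW}.

\begin{thm}\label{thm:3}
The supercongruences \eqref{eq:c3} and \eqref{eq:j3} hold for all primes $p>3$ and all
$r\geqslant1$. So does \eqref{eq:c3} with the upper limits replaced by $p^r-1$ and $p^{r-1}-1$.
\end{thm}

Several ideas are borrowed. The deformation \eqref{eq:F} is that of \cite{GuoZu} in a different
variable, and the use of many special values at once is from \cite{Guo}. Lemmas \ref{lem:C} and
\ref{lem:J} are the known evaluations just mentioned, reproved in the manner of Wilf and Zeilberger
\cite{WZ}. Interpolation is a familiar source of $q$-identities; see Fu and Lascoux \cite{FL}.
Reducing both sides to a common shorter sum, as at the end of Section 2, is also done in
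\cite{Guo-Lucas}. Splitting a sum according to the divisibility of its index, and the handling of
inverse squares in Section 4, follow Beukers' treatment of the Ap\'ery numbers \cite{Beukers}; see
Straub \cite{Straub} for such a splitting in the $q$-setting.

Sections 2 and 3 contain the complete proofs of Theorems \ref{thm:1} and \ref{thm:2}. Section 4,
on which they do not depend, proves Theorem \ref{thm:3}. We close with two remarks in Section 5.

\section{Proof of Theorem \ref{thm:1}}
For an integer $x$, put
$$
\br{x}=\frac{q^{x/2}-q^{-x/2}}{q^{1/2}-q^{-1/2}}=q^{(1-x)/2}[x].
$$
This is $\sin x\theta/\sin\theta$ for $q^{1/2}=e^{\mathrm{i}\theta}$, so the product-to-sum formula gives
\begin{equation}\label{eq:sin}
\br{x}^2-\br{y}^2=\br{x-y}\br{x+y},\qquad
\br{x+c}\br{y+c}-\br{x}\br{y}=\br{c}\br{x+y+c}.
\end{equation}
In this section we take
\begin{equation}\label{eq:dataC}
s=2,\qquad \varepsilon=1,\qquad u_k=\prod_{i=1}^k\frac{\br{2i-1}^2}{\br{2i}^2}.
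\end{equation}
We keep the letters $s$ and $\varepsilon$ because Section 3 uses the same argument with $s=4$ and
$\varepsilon=-1$. For $K\geqslant0$ define
\begin{equation}\label{eq:F}
F_K(t)=\sum_{k=0}^K\br{(s+2)k+1}\,u_k\prod_{i=1}^k\frac{t-\br{2i-1}^2}{t-\br{si}^2},
\qquad S_K(q)=F_K(0),
\end{equation}
and let
$$
A_K=\{1,3,\ldots,2K+1\},\qquad B_K=\{s,2s,\ldots,Ks\}.
$$
For odd $a$ put $f_a(q)=(\varepsilon q)^{(1-a)/2}[a]=\varepsilon^{(a-1)/2}\br{a}$. Then
$f_{ma}(q)=f_m(q)f_a(q^m)$ for odd $m$. Since $\br{4k+1}=q^{-2k}[4k+1]$ and
$\br{2i-1}^4/\br{2i}^4=q^2[2i-1]^4/[2i]^4$, the congruence \eqref{eq:qc3} reads
\begin{equation}\label{eq:goal}
S_{(n^r-1)/d}(q)\equiv f_n(q)\,S_{(n^{r-1}-1)/d}(q^n).
\end{equation}

We begin with the special values.

\begin{lem}\label{lem:C}
For $a\in A_K$ we have $F_K(\br{a}^2)=f_a(q)$.
\end{lem}
\begin{proof}
For odd $a$ let $H(a)=F_K(\br{a}^2)/\br{a}$. By \eqref{eq:sin},
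$H(a)=\sum_{k=0}^K\br{(s+2)k+1}u_kh_k(a)$, where
\begin{equation}\label{eq:h}
h_k(a)=\frac{\br{a-2k+1}\br{a-2k+3}\cdots\br{a+2k-1}}{\br{a-sk}\br{a-sk+s}\cdots\br{a+sk}},
\qquad h_0(a)=\frac1{\br{a}}.
\end{equation}
Clearly $H(1)=1$, so it is enough to show that $H(z-1)=H(z+1)$ for $z=2,4,\ldots,2K$. Put
$t=\br{z}^2$ and
$$
R_k=\frac{\prod_{i=0}^{k-1}(t-\br{2i}^2)}{\prod_{i=0}^{k}(t-\br{2i+1}^2)},\qquad
G_k=\br{2k}^2(t-\br{2k+1}^2)\,u_kR_k.
$$
For $k\geqslant0$, \eqref{eq:sin} gives
\begin{align*}
h_k(z-1)-h_k(z+1)&=\frac{R_k}{\br{z}}\bigl(\br{z+2k+1}\br{z-2k}-\br{z+2k}\br{z-2k-1}\bigr)
=\frac{\br{2z}}{\br{z}}R_k,\\
G_{k+1}-G_k&=u_kR_k\bigl(\br{2k+1}^2(t-\br{2k}^2)-\br{2k}^2(t-\br{2k+1}^2)\bigr)\\
&=t\br{4k+1}u_kR_k.
\end{align*}
Hence $H(z-1)-H(z+1)=\br{2z}\br{z}^{-3}(G_{K+1}-G_0)$. This is zero, because $G_0=0$ and
$G_{K+1}$ has the factor $t-\br{z}^2$.
\end{proof}

Next we interpolate. For distinct positive integers $a,b$ let
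\begin{equation}\label{eq:w}
w(a,b)=1-\frac{\br{a}^2}{\br{b}^2}=\frac{(1-q^{b-a})(1-q^{b+a})}{(1-q^b)^2}.
\end{equation}

\begin{lem}\label{lem:L}
For $K\geqslant0$ we have
\begin{equation}\label{eq:L}
S_K(q)=\sum_{a\in A_K}T_{K,a}(q),\qquad\text{where}\quad
T_{K,a}(q)=f_a(q)\,\frac{\prod_{b\in B_K}w(a,b)}{\prod_{b\in A_K\setminus\{a\}}w(a,b)}.
\end{equation}
\end{lem}
\begin{proof}
The function $P(t)=F_K(t)\prod_{b\in B_K}(1-t/\br{b}^2)$ is a polynomial in $t$ of degree at most
$K$. Lagrange's formula at the $K+1$ distinct points $\br{a}^2$, $a\in A_K$, gives
$$
S_K(q)=P(0)=\sum_{a\in A_K}P(\br{a}^2)\prod_{b\in A_K\setminus\{a\}}\frac{\br{b}^2}{\br{b}^2-\br{a}^2},
$$
and $P(\br{a}^2)=f_a(q)\prod_{b\in B_K}w(a,b)$ by Lemma \ref{lem:C}.
\end{proof}

At $q=1$ we have $w(a,b)=1-a^2/b^2\neq0$, so $T_{K,a}$ and $S_K$ have no pole there. The
following congruence can now be checked one term at a time.

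\begin{thm}\label{thm:local}
Let $m>1$ and $\ell\geqslant1$ be odd, and let $d\in\{1,2\}$. Then
$$
S_{(m\ell-1)/d}(q)\equiv f_m(q)\,S_{(\ell-1)/d}(q^m)\pmod{\Phi_m(q)^3}.
$$
\end{thm}
\begin{proof}
Put $K=(m\ell-1)/d$ and $K'=(\ell-1)/d$, so that $K=mK'+(m-1)/d$. The multiples of $m$ in $A_K$
and $B_K$ form the sets $mA_{K'}$ and $mB_{K'}$, of sizes $K'+1$ and $K'$. Moreover, if $m\nmid x$, then
\begin{equation}\label{eq:count}
\text{each of $A_K$ and $B_K$ has exactly $2\ell/d$ elements $b\equiv\pm x\pmod m$.}
\end{equation}
Indeed, the first $mK'$ elements of either set form $K'$ complete residue systems. The remaining
ones meet the pair of classes $\pm x$ twice if $d=1$ and once if $d=2$.

Let $a\in A_K$, and suppose first that $m\nmid a$. By \eqref{eq:w}, the exponent of $\Phi_m(q)$ in
$w(a,b)$ is $1$ if $b\equiv\pm a\pmod m$, is $-2$ if $m\mid b$, and is $0$ otherwise. Its exponent
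in $T_{K,a}(q)$ is therefore
\begin{equation}\label{eq:three}
\bigl(2\ell/d-2K'\bigr)-\bigl((2\ell/d-1)-2(K'+1)\bigr)=3.
\end{equation}

Now suppose that $m\mid a$. Collecting the factors with $m\mid b$ in \eqref{eq:L}, we get
\begin{equation}\label{eq:U}
T_{K,a}(q)=f_m(q)\,T_{K',a/m}(q^m)\,U_a,\qquad
U_a=\frac{\prod_{b\in B_K,\ m\nmid b}w(a,b)}{\prod_{b\in A_K,\ m\nmid b}w(a,b)}.
\end{equation}
Every factor $1-\br{a}^2/\br{b}^2$ in $U_a$ is congruent to $1$ modulo $\Phi_m(q)^2$. Also
$\Phi_m(q)$ divides $f_m(q)$, and $T_{K',a/m}(q^m)$ has no pole where $q^m=1$. Thus
$T_{K,a}(q)\equiv f_m(q)T_{K',a/m}(q^m)$ modulo $\Phi_m(q)^3$. Summing over $a$ and applying Lemma
\ref{lem:L} to both sides finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1}}]
Let $\zeta$ be a zero of the modulus. It is a root of unity of some order $m>1$ dividing $n^r$,
and its multiplicity is $3$ if $m$ is a power of $n$ and $1$ otherwise. Put
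$L=\operatorname{lcm}(m,n)$, so that $\zeta^n$ has order $L/n$. Apply Theorem \ref{thm:local} once
as it stands, and once with $q^n$ and $L/n$ in place of $q$ and $m$. Modulo $(q-\zeta)^3$, this gives
\begin{align*}
S_{(n^r-1)/d}(q)&\equiv f_m(q)\,S_{(n^r/m-1)/d}(q^m),\\
f_n(q)\,S_{(n^{r-1}-1)/d}(q^n)&\equiv f_L(q)\,S_{(n^r/L-1)/d}(q^L),
\end{align*}
the second line being trivial if $L=n$. Both right-hand sides vanish at $\zeta$, and they are
identical if $n\mid m$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}
We keep the definitions of Section 2, but replace \eqref{eq:dataC} by
\begin{equation}\label{eq:dataJ}
s=4,\qquad\varepsilon=-1,\qquad u_k=\prod_{i=1}^k\frac{\br{4i-2}}{\br{4i}}.
\end{equation}
Only the special values need a new proof. Besides \eqref{eq:sin} we use
\begin{equation}\label{eq:sin3}
\br{z+\alpha}\br{z+\beta}\br{z+\gamma}-\br{z-\alpha}\br{z-\beta}\br{z-\gamma}
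=\frac{\br{2z}}{\br{z}}\bigl(\br{\alpha+\beta+\gamma}\br{z}^2+\br{\alpha}\br{\beta}\br{\gamma}\bigr),
\end{equation}
which follows by expanding the left-hand side with the addition formula for the sine.

\begin{lem}\label{lem:J}
With the data \eqref{eq:dataJ}, we again have $F_K(\br{a}^2)=f_a(q)$ for $a\in A_K$.
\end{lem}
\begin{proof}
Define $H$ and $h_k$ as in the proof of Lemma \ref{lem:C}. We must show that
$H(a)=(-1)^{(a-1)/2}$. Since $H(\pm1)=\pm1$, it is enough to prove $H(z-2)=H(z+2)$ for
$z=1,3,\ldots,2K-1$. Put $t=\br{z}^2$, $G_0=0$ and, for $k\geqslant1$,
$$
R_k=\frac{\prod_{i=1}^{k-1}(t-\br{2i-1}^2)}{\prod_{i=0}^{k}(t-\br{4i+2}^2)},\qquad
G_k=\br{2k-1}\br{4k}(t-\br{4k+2}^2)\,u_kR_k.
$$
Write $E_k=\br{2}t+\br{2k-1}\br{2k+1}\br{4k+2}$. For $k\geqslant1$, formula \eqref{eq:h} shows
that $h_k(z-2)-h_k(z+2)$ is $R_k$ times the left-hand side of \eqref{eq:sin3} with
$(\alpha,\beta,\gamma)=(1-2k,-1-2k,4k+2)$. So it equals $\br{2z}R_kE_k/\br{z}$. On the other hand,
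\begin{align*}
G_{k+1}-G_k&=u_kR_k\bigl(\br{2k+1}\br{4k+2}(t-\br{2k-1}^2)-\br{2k-1}\br{4k}(t-\br{4k+2}^2)\bigr)\\
&=\br{6k+1}u_kR_kE_k,
\end{align*}
because, by \eqref{eq:sin},
\begin{align*}
\br{2k+1}\br{4k+2}-\br{2k-1}\br{4k}&=\br{2}\br{6k+1},\\
\br{4k}\br{4k+2}-\br{2k-1}\br{2k+1}&=\br{2k+1}\br{6k+1}.
\end{align*}
Therefore
$$
\br{6k+1}u_k\bigl(h_k(z-2)-h_k(z+2)\bigr)=\frac{\br{2z}}{\br{z}}(G_{k+1}-G_k).
$$
This also holds for $k=0$, since $G_1=\br{2}/(t-\br{2}^2)$ and
$\br{z+2}-\br{z-2}=\br{2}\br{2z}/\br{z}$. Now sum over $0\leqslant k\leqslant K$, and note that
$G_{K+1}$ has the factor $t-\br{z}^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:2}}]
We have $\br{6k+1}=q^{-3k}[6k+1]$ and
$$
\prod_{i=1}^k\frac{\br{2i-1}^2\br{4i-2}}{\br{4i}^3}=q^{k^2+3k}\frac{(q;q^2)_k^2(q^2;q^4)_k}{(q^4;q^4)_k^3},
$$
so \eqref{eq:qj3} is \eqref{eq:goal} for the data \eqref{eq:dataJ}. The part of Section 2 after
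Lemma \ref{lem:C} uses only the conclusion of that lemma, $s\in\{2,4\}$ and $\varepsilon=\pm1$.
By Lemma \ref{lem:J}, it applies without change.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}
Let $q=1$, $N=p^r$, $K=(N-1)/d$ and $M=2K+1$. The three cases of the theorem are $(s,d)=(2,2)$ and
$(4,2)$, where $M=N$, and $(s,d)=(2,1)$, where $M=2N-1$. Write $T_a=T_{K,a}(1)$ and $W_a=a^2T_a$.
All congruences in this section are $p$-adic.

\begin{lem}\label{lem:W}
For $a\in A_K$ we have $W_a\equiv0\pmod{p^{3r}}$.
\end{lem}
\begin{proof}
By \eqref{eq:L}, $W_a$ is $\pm a^3$ times a quotient of products of the numbers
$w(a,b)=(b-a)(b+a)/b^2$. The integers $a$, $b$, $b\pm a$ are nonzero and less than $4N<p^{r+1}$ in
absolute value. So the $p$-adic order of $W_a$ is the sum, over $m=p,p^2,\ldots,p^r$, of the number
of these factors divisible by $m$ in the numerator minus the number in the denominator. If
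$m\nmid a$, this difference is $3$ by \eqref{eq:three}. If $m\mid a$, each $w(a,b)$ contributes $0$
and $a^3$ contributes $3$.
\end{proof}

\begin{lem}\label{lem:units}
We have $\sum_{a\in A_K,\ p\nmid a}T_a\equiv0\pmod{p^{4r}}$.
\end{lem}
\begin{proof}
The product of $b^2-a^2$ over $b\in A_K\setminus\{a\}$ is
$(-1)^{(a-1)/2}(M-a)!!\,(M+a)!!/(2a)$. Hence, with $C$ independent of $a$,
\begin{equation}\label{eq:Wa}
W_a=C\,(-\varepsilon)^{(a-1)/2}\,\frac{a\prod_{i=-K}^K(a+si)}{(M-a)!!\,(M+a)!!}.
\end{equation}
For $s=2$ let $I=A_K$. For $s=4$ the right-hand side of \eqref{eq:Wa} is even in $a$; we put
$W_{-a}=W_a$ and $I=\{2-N,6-N,\ldots,N\}$, a set containing exactly one of $\pm a$ for each
$a\in A_K$. In either case, let $\sigma_a$ be the sum of $b^{-2}$ over the $b\in I$ with
$b\leqslant a$ and $p\nmid b$. Partial summation gives
\begin{equation}\label{eq:abel}
\sum_{a\in A_K,\ p\nmid a}T_a=\sum_{a\in I,\ p\nmid a}\frac{W_a}{a^2}
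=\sigma_MW_M+\sum_{a\in I,\ a<M}\sigma_a(W_a-W_{a+s}).
\end{equation}
For $a\in I$, let $e$ be the largest integer not exceeding $r$ such that $p^e$ divides one of
$a$, $a+s/2$, $a+s$. We claim that
\begin{equation}\label{eq:claims}
\sigma_a\equiv0\pmod{p^e},\qquad\text{and}\qquad W_{a+s}\equiv W_a\pmod{p^{4r-e}}\quad\text{if }a<M.
\end{equation}
Since $e=r$ for $a=M$, this and Lemma \ref{lem:W} make every term on the right of \eqref{eq:abel}
divisible by $p^{4r}$.

For the first claim we may assume $e\geqslant1$. Let $x\in\{a,a+s/2,a+s\}$ be divisible by $p^e$.
Then $\sigma_a$ runs over the $b\equiv a\pmod s$ prime to $p$ in the interval $(0,x)$ if $s=2$, and
in $(-N,x)$ if $s=4$. Cut this interval into pieces of length $sp^e/2$. The endpoints of each piece
are multiples of $p^e$, and one of them is congruent to $a$ modulo $s$. Counting from that endpoint,
we see that the piece contributes
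$$
\sum_{0<i<p^e/2,\ p\nmid i}(si)^{-2}\equiv\frac1{2s^2}\sum_{i\in(\mathbb Z/p^e\mathbb Z)^\times}i^{-2}
\equiv0\pmod{p^e}.
$$
The last sum vanishes because the substitution $i\mapsto i/2$ multiplies it by $4$, and $p>3$.

If $e=r$, the second claim follows from Lemma \ref{lem:W}. Let $e<r$. By \eqref{eq:Wa}, the ratio
$W_{a+s}/W_a$ equals
$$
\frac{(a+2)(a+1+M)(a-M)}{a(a+1-M)(a+2+M)}\qquad\text{or}\qquad
\frac{(a+4)(a+2+2N)(a-N)(a+2-N)}{a(a+2-2N)(a+2+N)(a+4+N)}
$$
for $s=2$ or $s=4$, respectively. In all three cases each factor has the form $x(1+cN/x)$ with
$c\in\mathbb Z$ and $x\in\{a,a+s/2,a+s\}$, and the leading factors $x$ cancel. The ratio is thus
congruent to $1$ modulo $p^{r-e}$, and Lemma \ref{lem:W} completes the proof of \eqref{eq:claims}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:3}}]
Let $K'=(p^{r-1}-1)/d$, and let $a\in A_K$ be divisible by $p$. Formula \eqref{eq:U} with $m=p$
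gives $T_a=f_p(1)T_{K',a/p}(1)U_a$. By \eqref{eq:count} with $m=N$ and $\ell=1$, the elements
$b\in A_K$ prime to $p$ can be paired with the elements $b'\in B_K$ prime to $p$ so that
$b'\equiv\pm b\pmod{p^r}$. Then $w(a,b)$ and $w(a,b')$ are $p$-adic units that agree modulo
$a^2p^r$. Hence $U_a^{-1}\equiv1\pmod{a^2p^r}$, and Lemma \ref{lem:W} gives
$$
T_a\equiv T_aU_a^{-1}=f_p(1)\,T_{K',a/p}(1)\pmod{p^{4r}}.
$$
Summing over these $a$ and using \eqref{eq:L} and Lemma \ref{lem:units}, we obtain
$S_K(1)\equiv\varepsilon^{(p-1)/2}p\,S_{K'}(1)\pmod{p^{4r}}$, as required.
\end{proof}

\section{Concluding remarks}
The proofs of Theorems \ref{thm:1} and \ref{thm:2} use only that $n^r$ is an odd multiple of $n$.
They show that, for every odd $\ell\geqslant1$, the congruences \eqref{eq:qc3} and \eqref{eq:qj3}
hold with $n\ell$ and $\ell$ in place of $n^r$ and $n^{r-1}$, modulo
$$
[n\ell]\prod_{j\mid\ell}\Phi_{nj}(q)^2.
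$$
For $\ell=n^{r-1}$, this is a proper multiple of the original modulus when $n$ is composite and
$r\geqslant2$.

Theorem \ref{thm:3} omits the companion of \eqref{eq:j3} with upper limits $p^r-1$ and $p^{r-1}-1$,
which appears as a conjecture in (1.8) of the 2019 preprint of \cite{Guo}. It holds modulo $p^{3r}$
by Theorem \ref{thm:2}, but not in general modulo $p^{4r}$. For $p=5$ and $r=1$, the terms with
$k=3$ and $k=4$ have $5$-adic orders $3$ and $5$, so the longer sum differs from the one in
\eqref{eq:j2} modulo $5^4$.

\end{document}
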